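\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\LARGE\bf Heat kernel asymptotics at cut-conjugate points\\[2mm] by comparison with the round sphere}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Barilari and Jendrej: on an oblate two-sphere of revolution, the heat kernel between a point of the equator and a cut-conjugate point is of order $t^{-5/4}e^{-d^2/4t}$ for small time. The proof compares lengths with those on a round sphere. It does not integrate the geodesic equations or use the structure of the cut locus, and it also gives the leading constant.
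\end{abstract}

\section{Introduction}

For small time, the heat kernel $p_t(x,y)$ of a compact Riemannian manifold is governed by the minimal geodesics from $x$ to $y$. Its exponential rate depends only on the distance $d(x,y)$, by Varadhan's formula \cite{varadhan}. The power of $t$ in front of the exponential is more sensitive, and Molchanov \cite{molchanov} showed how to read it from a Laplace integral over the midpoints of these geodesics.

The power changes when $y$ is a \emph{cut-conjugate point} of $x$, that is, conjugate to $x$ along some minimal geodesic. On a surface, $p_t(x,y)e^{d^2(x,y)/4t}$ then grows at least like $t^{-5/4}$ and at most like $t^{-3/2}$ \cite{bbn}. Antipodal points of the round sphere attain the second rate. Barilari and Jendrej \cite{bj} proved that the first is attained on a class of surfaces containing the oblate ellipsoids.

A \emph{two-sphere of revolution} is a smooth Riemannian sphere $M$ whose metric, away from two poles, has the form
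\[
g=\mathrm{d}r^2+m(r)^2\mathrm{d}\theta^2,\qquad 0<r<2a,\quad \theta\in\R/2\pi\Z .
\]
Smoothness at the poles gives $m(0)=m(2a)=0$ and $m'(0)=-m'(2a)=1$. The Gaussian curvature is $K=-m''/m$, and the \emph{equator} is the parallel $r=a$. The hypotheses of \cite{bj} are:
\begin{itemize}
\item[(A1)] near $r=a$, the function $m$ is a smooth function of $(a-r)^2$;
\item[(A2)] $K$ does not decrease as one moves along a meridian from either pole to the equator;
\item[(A3)] $K''(a)\neq0$.
\end{itemize}
By (A2), $K(a)$ is the maximum of $K$, so it is positive by the Gauss--Bonnet theorem. We prove the main theorem of \cite{bj} in the following explicit form.

\begin{theorem}\label{t:main}
Let $M$ be a two-sphere of revolution satisfying (A1)--(A3), let $p_t$ be the kernel of $e^{t\Delta}$, and let $x$ lie on the equator. Then $x$ has exactly two cut-conjugate points. They lie on the equator at distance $\pi/\sqrt{K(a)}$ from $x$, and if $y$ is either of them,
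\[
p_t(x,y)=\frac{C+o(1)}{t^{5/4}}\,e^{-d^2(x,y)/4t}\quad\text{as }t\to0,
\qquad
C=\frac{\Gamma(1/4)}{4\pi}\left(\frac{K(a)}{2|K''(a)|}\right)^{1/4}.
\]
\end{theorem}

The proof in \cite{bj} starts from the description of the cut locus by Sinclair and Tanaka \cite{st}. It expands a singular Clairaut integral, deduces the order of degeneracy of the exponential map, and transfers this order to the hinged energy function. The splitting lemma and a general theorem on heat kernels at the cut locus then give the result. The later work \cite{bbcn} obtains the exponent from the singularity type of the exponential map, but that type still has to be determined on a given surface.

Here none of these steps is needed. Near the equator, $g$ is a round metric plus a positive term of fourth order in the latitude. On the round sphere all geodesics between antipodal points have the same length. Hence the quartic term of the hinged energy function comes only from integrating the extra term along great circles, which amounts to computing $\int\sin^4$. The same comparison shows that the equator is minimal up to its conjugate point.

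Other cut-conjugate points are excluded by Sturm's separation theorem. This argument needs no symmetry between the hemispheres, whereas the theorem of \cite{st} assumes a global reflection, which is more than (A1) provides. In fact we use (A1) only through $m'(a)=0$.

The reduction to an integral near the midpoint is Molchanov's, in the form given by Neel \cite{neel}. Lemma \ref{l:third} below is the classical third variation test. It is related to the fact that endpoints of the cut locus are cusps of the conjugate locus \cite{myers}; see \cite{waters} for a description of cusps through the normal derivative of $K$.

\subsection{Structure of the paper}
Section \ref{s:prel} states the two heat kernel estimates that we use and compares $M$ with the round sphere. Section \ref{s:proof} proves Theorem \ref{t:main} and evaluates the constant for ellipsoids. Appendix \ref{a:third} contains the computation of the third variation.

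\section{Preliminary material}\label{s:prel}

\subsection{Heat kernel and hinged energy function}

Apart from the semigroup property, we need only the following standard facts.

\begin{theorem}[see \cite{varadhan,molchanov,neel,ludewig}]\label{t:heat}
Let $M$ be a compact connected Riemannian surface and $x\in M$. As $t\to0$:
\begin{itemize}
\item[(i)] $4t\log p_t(x,z)\to-d^2(x,z)$ uniformly in $z\in M$;
\item[(ii)] uniformly for $z$ in compact sets disjoint from the cut locus of $x$,
\[
p_t(x,z)=\frac{H_x(z)+o(1)}{4\pi t}\,e^{-d^2(x,z)/4t},
\]
where $H_x(z)^{-2}$ is the Jacobian of $\exp_x$ at the shortest vector mapped to $z$.
\end{itemize}
\end{theorem}

The \emph{hinged energy function} of two points $x,y$ is
\[
h(z)=\tfrac12\big(d^2(x,z)+d^2(y,z)\big).
\]
We have $h(z)\geq\frac14(d(x,z)+d(y,z))^2\geq\frac14d^2(x,y)$. Both inequalities are equalities exactly when $z$ is the midpoint of a minimal geodesic from $x$ to $y$.

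\subsection{Comparison with the round sphere}

Multiplying $g$ by a constant $\mu>0$ replaces $K$, $K''$ and $p_t$ by $K/\mu$, $K''/\mu^2$ and $\mu^{-1}p_{t/\mu}$. Theorem \ref{t:main} is invariant under this change, so we assume that the curvature of the equator is $1$.

Put $b=m(a)$, $u=r-a$, $v=b\theta$ and $f(u)=m(a+u)/b$, with $x$ at $(u,v)=(0,0)$. From now on $K$ is regarded as a function of $u$. Then
\[
g=\mathrm{d}u^2+f(u)^2\mathrm{d}v^2,\qquad v\in\R/2\pi b\Z,\qquad f''=-Kf,\quad f(0)=1,\quad f'(0)=0 .
\]
In particular the equator $u=0$ is a geodesic. By (A2) and (A3),
\begin{equation}\label{e:K}
K(u)=1-\kappa u^2+O(u^3)\quad\text{with }\kappa=\tfrac12|K''(0)|>0,\qquad uK'(u)\leq0,
\end{equation}
so that $K<1$ off the equator. We compare $g$ with the metric of the unit sphere in latitude and longitude,
\[
g_0=\mathrm{d}u^2+\cos^2u\ud v^2 .
\]
Lengths for $g$ and $g_0$ are denoted by $L$ and $L_0$.

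\begin{lemma}\label{l:f}
We have $b>1$ and $a>\pi/2$. Moreover $uf'(u)<0$ for $0<|u|\leq a$, $f(u)>\cos u$ for $0<|u|\leq\pi/2$, and
\begin{equation}\label{e:f}
f(u)=\cos u+\frac{\kappa}{12}u^4+O(u^5).
\end{equation}
\end{lemma}

\begin{proof}
The hemispheres play the same role, so let $u>0$. Since $f''=-Kf$ and $K$ is non-increasing, $f'$ decreases strictly from $0$ as long as $K>0$, and is non-decreasing afterwards. Its final value is $f'(a)=-1/b<0$, so $f'<0$ on $(0,a]$. Hence $(f^2+f'^2)'=2(1-K)ff'<0$ on $(0,a)$, which gives
\[
f^2+f'^2<1\quad\text{on }(0,a].
\]
At $u=a$ this says $b>1$. It also says $(\arccos f)'<1$, whence $\arccos f(u)<u$. This yields $a>\pi/2$ and $f>\cos u$ on $(0,\pi/2]$. Finally, $f-\cos u$ has zero initial data and solves $\phi''+\phi=(1-K)f=\kappa u^2+O(u^3)$, which gives \eqref{e:f}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We first locate the cut-conjugate points, then expand $h$ at the midpoint, and finally integrate.

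\subsection{The cut-conjugate points}

Since $K=1$ on the equator, the first conjugate points of $x$ along it are $(0,\pm\pi)$. They are distinct because $b>1$, and the isometry $v\mapsto-v$ exchanges them. We set $y=(0,\pi)$.

\begin{proposition}\label{p:min}
The arc $u=0$, $0\leq v\leq\pi$ is the only minimal geodesic from $x$ to $y$.
\end{proposition}

\begin{proof}
A minimal geodesic $\gamma=(u,v)$ from $x$ to $y$ has length at most $\pi$, so it stays in $|u|\leq\pi/2$ and misses the poles. Lift $v$ to a real function starting at $0$. Its final value $v_1$ lies in $\pi+2\pi b\Z$, so either $v_1=\pi$ or $|v_1|>\pi$. On the unit sphere, the curve with latitude $u$ and longitude $\pi v/v_1$ joins antipodal points. By Lemma \ref{l:f},
\[
\pi\leq\int\sqrt{\dot u^2+(\pi/v_1)^2\cos^2u\;\dot v^2}\;\leq\int\sqrt{\dot u^2+f(u)^2\,\dot v^2}\;=L(\gamma)\leq\pi .
\]
So equality holds throughout. On an interval where $\dot v\neq0$, this forces $u=0$ and $v_1=\pi$. Thus $\gamma$ is the stated arc.
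\end{proof}

To exclude other cut-conjugate points we use the following lemma, proved in Appendix \ref{a:third}.

\begin{lemma}\label{l:third}
Let $\gamma:[0,\ell]\to M$ be a minimal unit speed geodesic with unit normal field $N$. If $\ddot Y+KY=0$ along $\gamma$ and $Y(0)=Y(\ell)=0$, then $\int_0^\ell\mathrm{d}K(N)\,Y^3\ud s=0$.
\end{lemma}

\begin{proposition}\label{p:only}
A minimal geodesic from $x$ that ends at a conjugate point runs along the equator.
\end{proposition}

\begin{proof}
Suppose that $\gamma=(u,v):[0,\ell]\to M$ is a unit speed counterexample. Exchanging the poles if necessary, we assume $\dot u(0)>0$. The Jacobi equation $\ddot Y+KY=0$ has a solution $Y$ that vanishes at $0$ and $\ell$ and is positive in between. A second solution is $J=f(u)\dot u$, the normal component of the Killing field $\partial_v$. Differentiation gives, for any two solutions,
\begin{equation}\label{e:id}
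\frac{\mathrm{d}}{\mathrm{d}s}\big(\dot Y_1\dot Y_2+KY_1Y_2\big)=\dot K\,Y_1Y_2 .
\end{equation}
Let $\nu=f(u)^2\dot v$ be the Clairaut constant of $\gamma$.

\emph{Case $\nu=0$.} Here $\gamma$ follows meridians through a pole. At time $2a$ this geodesic meets the one leaving $x$ in the opposite direction, so $\ell\leq2a$ and $u\geq0$ along $\gamma$. Since $\dot u=\pm1$, we have $\dot J=f'(u)$ and $\dot KJ=K'(u)f(u)$. Integrating \eqref{e:id} for the pair $J,Y$ gives
\[
f'(u(\ell))\,\dot Y(\ell)=\int_0^\ell K'(u)f(u)\,Y\ud s .
\]
The left side is non-negative and, by \eqref{e:K}, the right side is negative. This is a contradiction.

\emph{Case $\nu\neq0$.} Now $\gamma$ misses the poles, and $N=(\nu\,\partial_u-\dot u\,\partial_v)/f$ is a unit normal. With $k=-K'(u)/f(u)$ we have $\mathrm{d}K(N)=-\nu k$ and $\dot K=-kJ$. Lemma \ref{l:third} and \eqref{e:id} give
\begin{equation}\label{e:two}
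\int_0^\ell kY^3\ud s=0,\qquad \int_0^\ell kY^2J\ud s=\dot Y(0)^2-\dot Y(\ell)^2\leq0 .
\end{equation}
The last inequality holds because the Wronskian is constant, so that $\dot Y(0)J(0)=\dot Y(\ell)J(\ell)$, while $J^2=f^2-\nu^2$ is largest at $s=0$.

By Sturm's separation theorem, a solution that is positive at $0$ has exactly one zero in $[0,\ell]$; this zero is interior, and the solution changes sign there. Applied to $J$, this shows that $u$ first increases and then decreases. Let $T$ be the zero of $u$ in $(0,\ell)$ if there is one, and $T=\ell$ otherwise. In both cases $J(T)<0$. Put
\[
Z=Y+\lambda J,\qquad \lambda=-Y(T)/J(T)\geq0 .
\]
Then $Z$ has the sign of $u$ on $(0,\ell)$. Indeed, if $T=\ell$ then $Z=Y$, and if $T<\ell$ then $Z(0)>0=Z(T)$ and Sturm's theorem applies again. By \eqref{e:K}, $kZ\geq0$, with strict inequality for small $s>0$. Hence $\int_0^\ell kY^2Z\ud s>0$, which contradicts \eqref{e:two}.
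\end{proof}

Propositions \ref{p:min} and \ref{p:only} show that the cut-conjugate points of $x$ are exactly $(0,\pm\pi)$, and that $d(x,y)=\pi$.

\subsection{Expansion of the hinged energy function}

By Proposition \ref{p:min}, $h$ attains its minimum $\pi^2/4$ only at $z_0=(0,\pi/2)$. As an interior point of a minimal geodesic, $z_0$ is outside the cut loci of $x$ and $y$. Write $z=(u,\pi/2+w)$.

\begin{proposition}\label{p:h}
As $z\to z_0$,
\[
h(z)=\frac{\pi^2}{4}+(1+o(1))\,Q(u,w),\qquad Q(u,w)=w^2+\frac{\pi^2\kappa}{64}\,u^4 .
\]
\end{proposition}

\begin{proof}
Use the coordinates $(u,v)$ to regard a neighborhood of the arc from $x$ to $z_0$ as a subset of both $M$ and the unit sphere. For $z$ near $z_0$, let $\gamma$ and $\gamma_0$ be the minimal geodesics from $x$ to $z$ for $g$ and $g_0$, parametrized by $\tau\in[0,1]$. Let $d_0$ be the spherical distance. Since $L(\gamma)\leq L(\gamma_0)$ and $L_0(\gamma_0)\leq L_0(\gamma)$,
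\begin{equation}\label{e:sandwich}
L(\gamma)-L_0(\gamma)\;\leq\;d(x,z)-d_0(x,z)\;\leq\;L(\gamma_0)-L_0(\gamma_0).
\end{equation}

Let $c=(U,V)$ be either of the two geodesics. It depends smoothly on $z$, and $U\equiv0$ when $u=0$. At $z=z_0$, the derivative $\partial U/\partial u$ is the normal Jacobi field along the equator with boundary values $0$ and $1$. Both metrics have curvature $1$ there, so this field is $\sin(\pi\tau/2)$. Hence, uniformly in $\tau$,
\[
U=u\big(\sin(\pi\tau/2)+o(1)\big),
\]
while $\dot V$, $|\dot c|_g$ and $|\dot c|_{g_0}$ all tend to $\pi/2$. By \eqref{e:f},
\[
L(c)-L_0(c)=\int_0^1\frac{\big(f(U)^2-\cos^2U\big)\dot V^2}{|\dot c|_g+|\dot c|_{g_0}}\ud\tau
=u^4\left(\frac{\pi\kappa}{24}\int_0^1\sin^4\frac{\pi\tau}{2}\ud\tau+o(1)\right)
=\Big(\frac{\pi\kappa}{64}+o(1)\Big)u^4 .
\]
This evaluates both ends of \eqref{e:sandwich}.

On the sphere, $d_0(x,z)=\pi/2+\sigma$ with $\sigma=\arcsin(\cos u\sin w)=(1+o(1))w$. The isometry $w\mapsto-w$ exchanges $x$ and $y$. Therefore
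\[
d(x,z)=\frac\pi2+\sigma+\Big(\frac{\pi\kappa}{64}+o(1)\Big)u^4,\qquad
d(y,z)=\frac\pi2-\sigma+\Big(\frac{\pi\kappa}{64}+o(1)\Big)u^4 .
\]
Half the sum of the squares is $\pi^2/4+\sigma^2+(\pi^2\kappa/64+o(1))u^4$, as claimed.
\end{proof}

\subsection{The integral near the midpoint}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
By the semigroup property and the symmetry of the heat kernel,
\[
p_t(x,y)=\int_Mp_{t/2}(x,z)\,p_{t/2}(y,z)\ud\mathrm{vol}(z).
\]
Choose a compact neighborhood $\Omega$ of $z_0$, disjoint from the cut loci of $x$ and $y$, on which $h\geq\pi^2/4+Q/2$. Outside $\Omega$ we have $h\geq\pi^2/4+2\delta$ for some $\delta>0$. By Theorem \ref{t:heat}(i), that region contributes $O(e^{-(\pi^2/4+\delta)/t})$, which is negligible. By Theorem \ref{t:heat}(ii), the contribution of $\Omega$ is
\[
\frac{1+o(1)}{4\pi^2t^2}\int_\Omega H_xH_y\,e^{-h/t}f(u)\ud u\ud w .
\]
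Since $K=1$ on the equator, $H_x(z_0)^{-2}=H_y(z_0)^{-2}=\sin(\pi/2)/(\pi/2)=2/\pi$. Substitute $u=t^{1/4}\xi$ and $w=t^{1/2}\eta$. Proposition \ref{p:h} and dominated convergence, with a multiple of $e^{-Q(\xi,\eta)/2}$ as majorant, give
\[
\lim_{t\to0}t^{5/4}e^{\pi^2/4t}\,p_t(x,y)
=\frac1{8\pi}\int_{\R^2}e^{-Q(\xi,\eta)}\ud\xi\ud\eta
=\frac{\sqrt\pi}{8\pi}\cdot\frac{\Gamma(1/4)}{2}\Big(\frac{64}{\pi^2\kappa}\Big)^{1/4}
=\frac{\Gamma(1/4)}{4\pi\,(4\kappa)^{1/4}} .
\]
As $4\kappa=2|K''(0)|$, this is the constant $C$ in our normalization.
\end{proof}

\subsection{The oblate ellipsoid}

On the ellipsoid with semi-axes $b,b,c$, where $b>c$, the curvature at height $\zeta$ above the equatorial plane is $c^6/(c^4+(b^2-c^2)\zeta^2)^2$. So (A1)--(A3) hold, and on the equator $K=c^{-2}$ and $K''=-4(b^2-c^2)/c^6$. Theorem \ref{t:main} becomes
\[
p_t(x,y)=\left(\frac{\Gamma(1/4)\,c}{4\pi\,\big(8(b^2-c^2)\big)^{1/4}}+o(1)\right)t^{-5/4}e^{-\pi^2c^2/4t}.
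\]
The constant blows up as $b\to c$, in agreement with the larger rate $t^{-3/2}$ on the round sphere.

\appendix
\section{Proof of Lemma \ref{l:third}}\label{a:third}

In the Fermi coordinates $(s,n)\mapsto\exp_{\gamma(s)}(nN)$ the metric is $\mathrm{d}n^2+G^2\mathrm{d}s^2$. Here $\partial_n^2G=-KG$, with $G=1$ and $\partial_nG=0$ at $n=0$. Thus
\[
G=1-\tfrac12Kn^2-\tfrac16\,\mathrm{d}K(N)\,n^3+O(n^4),
\]
with coefficients evaluated on $\gamma$. The curve $n=\eps Y(s)$ has the same endpoints as $\gamma$, and its length is
\[
\int_0^\ell\sqrt{G^2+\eps^2\dot Y^2}\ud s
=\ell+\frac{\eps^2}{2}\int_0^\ell(\dot Y^2-KY^2)\ud s-\frac{\eps^3}{6}\int_0^\ell\mathrm{d}K(N)\,Y^3\ud s+O(\eps^4).
\]
The quadratic term vanishes after an integration by parts. The length is at least $\ell$ for both signs of $\eps$, so the cubic term vanishes too. \qed

{\small
\begin{thebibliography}{10}

\bibitem{bbcn} D.~Barilari, U.~Boscain, G.~Charlot and R.~W. Neel, \emph{On the heat diffusion for generic Riemannian and sub-Riemannian structures}, Int. Math. Res. Not. (2017); arXiv:1310.0911.

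\bibitem{bbn} D.~Barilari, U.~Boscain and R.~W. Neel, \emph{Small-time heat kernel asymptotics at the sub-Riemannian cut locus}, J. Differential Geom. 92 (2012), 373--416.

\bibitem{bj} D.~Barilari and J.~Jendrej, \emph{Small time heat kernel asymptotics at the cut locus on surfaces of revolution}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 281--295; arXiv:1211.1811.

\bibitem{ludewig} M.~Ludewig, \emph{Strong short-time asymptotics and convolution approximation of the heat kernel}, Ann. Global Anal. Geom. 55 (2019); arXiv:1607.05152.

\bibitem{molchanov} S.~A. Molchanov, \emph{Diffusion processes and Riemannian geometry}, Russian Math. Surveys 30:1 (1975), 1--63.

\bibitem{myers} S.~B. Myers, \emph{Connections between differential geometry and topology, I. Simply connected surfaces}, Duke Math. J. 1 (1935), 376--391.

\bibitem{neel} R.~Neel, \emph{The small-time asymptotics of the heat kernel at the cut locus}, Comm. Anal. Geom. 15 (2007), 845--890; arXiv:math/0605700.

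\bibitem{st} R.~Sinclair and M.~Tanaka, \emph{The cut locus of a two-sphere of revolution and Toponogov's comparison theorem}, Tohoku Math. J. 59 (2007), 379--399.

\bibitem{varadhan} S.~R.~S. Varadhan, \emph{On the behavior of the fundamental solution of the heat equation with variable coefficients}, Comm. Pure Appl. Math. 20 (1967), 431--455.

\bibitem{waters} T.~Waters, \emph{Bifurcations of the conjugate locus}, J. Geom. Phys. 119 (2017); arXiv:1704.02001.

\end{thebibliography}
}
\end{document}
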